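\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\pl}{\partial}
\newcommand{\Ds}{\nabla_{\pl_s}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inner}[1]{\langle#1\rangle}

\begin{document}

\title[Completeness for manifold valued curves]{A short proof of completeness for Sobolev metrics on manifold valued curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Bauer, Maor and Michor: for several classes of reparametrization invariant Sobolev metrics of order $n\ge2$, the space of immersed curves in a Riemannian manifold is metrically and geodesically complete, and minimizing geodesics exist.
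The proof rests on one first order identity relating ordinary and covariant derivatives.
It needs no holonomy estimates, no commutation of covariant derivatives, and no auxiliary Riemannian metric on the space of curves.
Bounded geometry of the target is used only for constant coefficient metrics.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Background}
In shape analysis, curves are compared through the geodesic distance of a reparametrization invariant Riemannian metric. It is therefore important to know whether the geodesics of such a metric exist for all time, and whether they realize the distance. These are separate questions, because the Hopf--Rinow theorem fails on Hilbert manifolds \cite{Atk}.

For closed plane curves, Bruveris, Michor and Mumford \cite{BrMM} showed that Sobolev metrics of order at least two are geodesically complete. Metric completeness and minimizing geodesics for closed Euclidean curves followed in \cite{Bru,NPV}. Length dependent weights were treated in \cite{BMA}, and fractional orders in \cite{BHM}. Bauer, Maor and Michor \cite{BMM} extended the theory to open and closed curves in a Riemannian manifold. Theirs is the only proof for curved targets that we know of. It is considerably longer than the Euclidean one, and the recent work \cite{BMW} on surfaces points to it as evidence that curved targets are harder. The purpose of this article is to show that, for curves, most of this extra work can be avoided.

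\subsection{Main result}
Let $(\N,g)$ be a complete Riemannian manifold, let $D$ be $[0,2\pi]$ or $S^1$, and let $n\ge2$. We work on the space
\[
\I^n(D,\N)=\{c\in H^n(D,\N): c' \text{ vanishes nowhere}\}.
\]
A curve $c$ in this space has arc length element $\ud s=|c'|\ud\theta$, length $\ell_c$, and covariant arc length derivative $\Ds=|c'|^{-1}\nabla_{\pl_\theta}$. A \emph{Sobolev metric of order $n$} is a metric of the form
\begin{equation}\label{eq:G}
G_c(h,h)=\sum_{k=0}^n a_k(\ell_c)\int_D|\Ds^kh|^2\ud s,
\end{equation}
with smooth functions $a_k:(0,\infty)\to[0,\infty)$, of which $a_0$ and $a_n$ are everywhere positive. It has \emph{constant coefficients} if $a_k(\ell)=C_k$, and it is \emph{scale invariant} if $a_k(\ell)=C_k\ell^{2k-3}$.\footnote{We refer throughout to the arXiv version of \cite{BMM}. Its introduction prints the exponent as $2n-3$. Scale invariance requires $2k-3$, which is the exponent used in its Theorem~5.3.}

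\begin{thm*}[Main Theorem, cf.\ \cite{BMM}]
Let $G$ be a Sobolev metric of order $n\ge2$. Suppose either that $G$ is scale invariant, or that $G$ has constant coefficients, $D=S^1$ and $\N$ has bounded geometry. Then:
\begin{enumerate}
\item Every $\dist^G$-Cauchy sequence in $\I^n(D,\N)$ converges.
\item Every geodesic of $G$ is defined for all time.
\item Within each connected component of $\I^n(D,\N)$, the distance between any two curves is realized by a geodesic.
\end{enumerate}
\end{thm*}

We prove this in the full generality of \cite[Theorems~5.1--5.3]{BMM}; see Theorems~\ref{thm:complete}--\ref{thm:examples} below. Bounded geometry is a standing assumption in \cite{BMM}. Here it is needed only for constant coefficients, and only in the form
\begin{equation}\label{eq:bg}
|{\sec_\N}|\le K^2,\qquad \operatorname{inj}_\N\ge 1/K\qquad\text{for some }K\ge1.
\end{equation}

\subsection{Main ideas in the proof and structure of the article}
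The outer frame is the usual one: we show that on each metric ball $G$ dominates a complete norm, and then we minimize the energy. This scheme goes back to \cite{BrMM,Bru,NPV} and is stated abstractly in \cite[Theorem~2.1]{BMW}. The work lies in verifying its hypotheses, and we shorten all three parts of that verification.

\smallskip\noindent\textbf{Bounds on metric balls.}
In \cite{BMM}, $G$ is compared with an auxiliary intrinsic metric, which is in turn compared with the norm of $H^n(D,\RR^m)$ for an embedding $\N\subset\RR^m$. The first comparison requires bounds on the derivatives of the speed and of the unit tangent, and the variations of the latter involve the curvature tensor and its derivatives \cite[Appendix~C]{BMM}.
We bound the ordinary derivatives $c^{(k)}\in\RR^m$ instead. The variation of $c^{(k)}$ in the direction $h$ is just $h^{(k)}$. Iterating the identity \eqref{eq:key} below shows that $h^{(k)}$ grows at most linearly in $c^{(k)}$, so Gronwall's inequality applies directly. This is modeled on the familiar estimates for flows of Sobolev vector fields, cf.\ \cite{BV}.

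\smallskip\noindent\textbf{Short closed curves.}
For constant coefficients one must rule out that a loop shrinks to a point within finite distance. In \cite[Appendix~B]{BMM} this is done by estimating the holonomy of short loops and deriving refined interpolation inequalities from that estimate. We only estimate the first variation of length. Along a short loop the unit tangent is close to the derivative of a small radial vector field, and one integration by parts gives the bound. The radial field is borrowed from the classical proof of the monotonicity formula \cite[\S17]{Sim}.

\smallskip\noindent\textbf{Minimizing geodesics.}
The identity \eqref{eq:key} is linear in $h$, and its coefficients depend only on $(c,c')$. It therefore survives weak $L^2$ limits as soon as the curves converge in $C^1$, and this gives lower semicontinuity of the energy. The fractional Sobolev spaces and the Aubin--Lions--Simon lemma used in \cite{BMM} are not needed. For Euclidean curves, fractional spaces were already avoided in \cite{BHRW}.

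\smallskip
Sections~\ref{sec:spaces} and~\ref{sec:metrics} fix the setting, Section~\ref{sec:estimates} contains three estimates at a fixed curve, and Section~\ref{sec:complete} proves the theorems. Section~\ref{sec:cusp} shows that the bound on the injectivity radius cannot be omitted. No result from the literature on Sobolev metrics is used in the proofs.

\section{Spaces of manifold valued immersions}\label{sec:spaces}

As in \cite{BMM}, we realize $\N$ isometrically as a closed submanifold of some $\RR^m$. This is possible for every complete manifold \cite{Mul}. By definition, $H^n(D,\N)$ consists of the maps in $H^n=H^n(D,\RR^m)$ that take values in $\N$. It is a closed, smooth Hilbert submanifold of $H^n$, and its tangent space at $c$ consists of all $h\in H^n$ with $h(\theta)\in T_{c(\theta)}\N$ for every $\theta$; see \cite{Pal}. Since $H^n$ embeds compactly in $C^{n-1}\subset C^1$, the subset $\I^n=\I^n(D,\N)$ is open in $H^n(D,\N)$.

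Thus curves and vector fields are $\RR^m$-valued functions, and $h'$ and $h^{(k)}$ denote ordinary derivatives in $\theta$. Let $P(x)$ be the orthogonal projection of $\RR^m$ onto $T_x\N$. As $\N$ is closed, we may extend $P$ to a smooth matrix valued function on $\RR^m$. For a vector field $h$ of class $H^1$ along $c\in\I^n$ we have
\begin{equation}\label{eq:Ds}
\Ds h=|c'|^{-1}P(c)h'.
\end{equation}
Differentiating $h=P(c)h$ gives the Gauss formula in the form
\begin{equation}\label{eq:key}
h'=|c'|\,\Ds h+dP_c(c')\,h .
\end{equation}

Let $v=c'/|c'|$, and write $D_{c,h}$ for the derivative at $c$ in the direction $h\in T_c\I^n$. Since $D_{c,h}|c'|=\inner{v,h'}$ and $v$ is tangent to $\N$,
\begin{equation}\label{eq:var}
D_{c,h}\log|c'|=\inner{v,\Ds h},\qquad D_{c,h}\ell_c=\int_D\inner{v,\Ds h}\ud s .
\end{equation}

\section{Sobolev metrics on spaces of curves}\label{sec:metrics}

\begin{lem}\label{lem:smooth}
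For $c\in\I^n$, $h\in T_c\I^n$ and $k\le n$ we have $\Ds^kh\in H^{n-k}$. Formula \eqref{eq:G} defines a smooth Riemannian metric on $\I^n$.
\end{lem}

\begin{proof}
Since $n-1\ge1$, composition with a smooth function is a smooth operation on $H^{n-1}$, and multiplication $H^{n-1}\times H^j\to H^j$ is bounded for $0\le j\le n-1$; see \cite{Pal}. Hence $|c'|$ and $|c'|^{-1}P(c)$ depend smoothly on $c$ as elements of $H^{n-1}$. It follows that $\ell_c$ and the operator \eqref{eq:Ds}, acting from $H^{j+1}$ to $H^j$, depend smoothly on $c$, and so does \eqref{eq:G}. It is positive definite because $a_0>0$.
\end{proof}

For any smooth Riemannian metric $G$ on $\I^n$, we let $\dist^G$ be the infimum of the lengths of piecewise $C^1$ paths, and we call $B(c_0,r)=\{c:\dist^G(c_0,c)<r\}$ a \emph{metric ball}. The \emph{energy} of a path $c:[0,1]\to\I^n$ is $E(c)=\int_0^1\|\dot c\|_{G_c}^2\ud t$. The metric is \emph{strong} if, on each tangent space, $\|\cdot\|_{G_c}$ is equivalent to the $H^n$ norm. We use three standard facts, valid for every smooth strong metric on a Hilbert manifold.
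\begin{enumerate}
\item[(F1)] $\dist^G$ induces the manifold topology \cite[VII, Proposition~6.1]{Lang}.
\item[(F2)] If $\dist^G$ is complete, then $G$ is geodesically complete \cite[VIII, Proposition~6.5]{Lang}.
\item[(F3)] The infimum of $E$ over the paths from $c_0$ to $c_1$ equals $\dist^G(c_0,c_1)^2$, whether the paths are piecewise $C^1$ or of class $H^1$ in $t$. An $H^1$ path attaining it is a minimizing geodesic.
\end{enumerate}
We recall the reason for (F3). For piecewise $C^1$ paths, the first claim follows from the Cauchy--Schwarz inequality and reparametrization. It extends to $H^1$ paths by approximation in charts. A minimizer satisfies the Euler--Lagrange equation weakly in each chart, and this equation shows that $G_c(\dot c,\cdot)$ has an integrable $t$-derivative. As $G_c$ is invertible, $\dot c$ is continuous, and by iteration $c$ is a smooth geodesic.

\section{Estimates}\label{sec:estimates}

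In this section $c\in\I^n$ and $h\in T_c\I^n$. The first estimate is the ordinary Sobolev inequality, moved onto the curve by parallel transport as in \cite[Lemma~4.1]{BMM}.

\begin{lem}[Sobolev inequality]\label{lem:sob}
There is a constant $C$, independent of $c$ and $h$, such that for $0\le j<k\le n$,
\[
\|\Ds^jh\|_{L^\infty}\le C\ell_c^{-j-1/2}\left(\|h\|_{L^2(\ud s)}+\ell_c^{k}\|\Ds^kh\|_{L^2(\ud s)}\right).
\]
\end{lem}

\begin{proof}
If $c$ is closed, cut it open at a point. Let $f$ be the coordinate vector of $h$ in a parallel orthonormal frame along $c$, viewed as a function of the normalized arc length $s/\ell_c\in[0,1]$. Then $f^{(i)}$ is the coordinate vector of $\ell_c^i\Ds^ih$. The claim thus becomes the inequality $\|f^{(j)}\|_{L^\infty}\le C(\|f\|_{L^2}+\|f^{(k)}\|_{L^2})$ on the unit interval \cite[Theorem~7.40]{Leo}.
\end{proof}

The second estimate converts covariant derivatives into ordinary ones. What matters is that the top derivative of $c$ occurs only to the first power.

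\begin{lem}[Ordinary derivatives]\label{lem:chain}
Let $1\le k\le n$. Suppose that $M^{-1}\le|c'|\le M$ and that $|c^{(i)}|\le M$ for $0\le i<k$. Then, almost everywhere on $D$,
\[
|h^{(k)}|\le C|\Ds^kh|+C\bigl(1+|c^{(k)}|\bigr)\sum_{j<k}|\Ds^jh|,
\]
where $C$ depends only on $k$, $M$ and $P$.
\end{lem}

\begin{proof}
Put $h_j=\Ds^jh$ and $S=dP_c(c')$. By \eqref{eq:key}, $h_j'=|c'|h_{j+1}+Sh_j$ for $j<n$. We claim that
\begin{equation}\label{eq:expand}
h^{(k)}=|c'|^kh_k+\sum_{j<k}A_{k,j}(c,c',\dots,c^{(k)})\,h_j ,
\end{equation}
where the $A_{k,j}$ are matrix valued functions determined by $P$, smooth on $\{c'\ne0\}$ and affine in their last argument.

For $k=1$ take $A_{1,0}=S$. If \eqref{eq:expand} holds for some $k<n$, then all its factors lie in $H^1$, and differentiation gives
\begin{align*}
h^{(k+1)}={}&|c'|^{k+1}h_{k+1}+\bigl((|c'|^k)'+|c'|^kS\bigr)h_k\\
&+\sum_{j<k}\Bigl((A_{k,j}'+A_{k,j}S)h_j+|c'|A_{k,j}h_{j+1}\Bigr).
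\end{align*}
The new variable $c^{(k+1)}$ arises only from one application of the chain rule, so it enters affinely. This proves the claim.

Under our assumptions $(c,\dots,c^{(k-1)})$ ranges in a compact set on which the coefficients of these affine functions are continuous. Hence $|A_{k,j}|\le C(1+|c^{(k)}|)$.
\end{proof}

The third estimate is the only one that uses bounded geometry.

\begin{lem}[Length of closed curves]\label{lem:closed}
If $D=S^1$ and \eqref{eq:bg} holds, then
\[
|D_{c,h}\ell_c|\le 2K\ell_c\max\left\{\|h\|_{L^2(\ud s)},\|\Ds^nh\|_{L^2(\ud s)}\right\}.
\]
\end{lem}

\begin{proof}
Let $b_k=\|\Ds^kh\|_{L^2(\ud s)}$ and $b=\max\{b_0,b_n\}$. For $0<k<n$, integration by parts gives $b_k^2\le b_{k-1}b_{k+1}$, and hence $2b_k\le b_{k-1}+b_{k+1}$. The sequence $(b_k)$ is thus convex, so $b_k\le b$ for all $k$. In particular, by \eqref{eq:var},
\begin{equation}\label{eq:sqrt}
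|D_{c,h}\ell_c|\le\ell_c^{1/2}b_1\le\ell_c^{1/2}b .
\end{equation}
This settles the case $\ell_c\ge1/K$.

Suppose that $\ell_c<1/K$. Let $\rho$ be the distance in $\N$ from a point of the curve, so that $\rho\le\ell_c$ along $c$. On $\{\rho<1/K\}$ the vector field $X=\operatorname{grad}(\rho^2/2)$ is smooth and has norm $\rho$. By the Hessian comparison theorem \cite[Theorem~6.4.3]{Pet}, the eigenvalues of the symmetric endomorphism $\nabla X$ lie between $K\rho\cot K\rho$ and $K\rho\coth K\rho$. For $0<x\le1$ we have $x\cot x\ge1-x$ and $x\coth x\le1+x$. Therefore, along $c$,
\[
|X|\le\ell_c,\qquad |v-\Ds X|\le K\ell_c .
\]
Write $v=(v-\Ds X)+\Ds X$ in \eqref{eq:var} and integrate the second term by parts:
\[
D_{c,h}\ell_c=\int_{S^1}\inner{v-\Ds X,\Ds h}\ud s-\int_{S^1}\inner{X,\Ds^2h}\ud s .
\]
Hence $|D_{c,h}\ell_c|\le\ell_c^{3/2}(Kb_1+b_2)\le2K\ell_c\,b$, since $\ell_c<1\le K$.
\end{proof}

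\section{Metric and geodesic completeness}\label{sec:complete}

We now state the results in their general form. Throughout, $n\ge2$, $D$ is $[0,2\pi]$ or $S^1$, and $\N$ is complete.

\begin{thm}\label{thm:complete}
Let $G$ be a smooth Riemannian metric on $\I^n$. Suppose that each metric ball $B$ admits a constant $C$ with
\begin{equation}\label{eq:A}
\sum_{k<n}\|\Ds^kh\|_{L^\infty}+\|\Ds^nh\|_{L^2(\ud s)}\le C\|h\|_{G_c}
\end{equation}
for all $c\in B$ and $h\in T_c\I^n$. Then $G$ is strong, metrically complete and geodesically complete.
\end{thm}

\begin{thm}\label{thm:minimize}
If a Sobolev metric \eqref{eq:G} satisfies \eqref{eq:A} on each metric ball, then the distance between two curves in one component of $\I^n$ is always realized by a geodesic.
\end{thm}

\begin{thm}\label{thm:examples}
A Sobolev metric \eqref{eq:G} satisfies \eqref{eq:A} on each metric ball if, for some $\alpha>0$, one of the following conditions holds for all $\ell>0$:
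\begin{enumerate}
\item[(a)] $a_1(\ell)\ge\alpha\ell^{-1}$;
\item[(b)] $a_0(\ell)\ge\alpha\ell^{-3}$ and $a_k(\ell)\ge\alpha\ell^{2k-3}$, for a fixed $k\in\{2,\dots,n\}$;
\item[(c)] $a_0(\ell)\ge\alpha$ and $a_n(\ell)\ge\alpha$, where $D=S^1$ and $\N$ satisfies \eqref{eq:bg}.
\end{enumerate}
\end{thm}

Scale invariant metrics fall under (b), and constant coefficient metrics on closed curves fall under (c). Together with Lemma~\ref{lem:smooth}, the three theorems therefore give the Main Theorem. Condition \eqref{eq:A} combines the hypotheses (5.2) and (5.3) of \cite{BMM}; the remaining hypothesis (5.1) there is a consequence of it.

\subsection{Estimates on metric balls}
From now on, constants $C$ may depend on the ball under consideration and may change from line to line.

\begin{prop}\label{prop:ball}
Under the assumptions of Theorem~\ref{thm:complete}, each metric ball $B$ admits a constant $C$ such that, for all $c\in B$ and $h\in T_c\I^n$,
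\[
|c'|\ge C^{-1},\qquad \|c\|_{H^n}\le C,\qquad \|h\|_{H^n}\le C\|h\|_{G_c}.
\]
\end{prop}

\begin{proof}
Let $B=B(c_0,r)$. Every point of $B$ is the endpoint of a path $c(t)$, $0\le t\le 1$, that starts at $c_0$, has length less than $r$, and so stays in $B$. Along such a path, \eqref{eq:var} and \eqref{eq:A} give, at every $\theta$,
\[
|\pl_tc|+\bigl|\pl_t\log|c'|\bigr|\le|\dot c|+|\Ds\dot c|\le C\|\dot c\|_{G_c}.
\]
Integrating in $t$ shows that $|c|$, $|c'|$ and $|c'|^{-1}$ are uniformly bounded on $B$. In particular, $\ud s$ and $\ud\theta$ are uniformly comparable on $B$.

We proceed by induction on $k=1,\dots,n$. Assume that $c,\dots,c^{(k-1)}$ are uniformly bounded on $B$. Put $p=\infty$ if $k<n$, and $p=2$ if $k=n$. By Lemma~\ref{lem:chain} and \eqref{eq:A},
\begin{equation}\label{eq:linear}
\|h^{(k)}\|_{L^p(\ud\theta)}\le C\bigl(1+\|c^{(k)}\|_{L^p(\ud\theta)}\bigr)\|h\|_{G_c}
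\end{equation}
for $c\in B$ and $h\in T_c\I^n$. Along a path as above we have $\pl_tc^{(k)}=\dot c^{(k)}$. So $y(t)=1+\|c^{(k)}(t)\|_{L^p(\ud\theta)}$ satisfies
\[
y(t)\le y(0)+C\int_0^ty(\tau)\,\|\dot c(\tau)\|_{G_{c(\tau)}}\ud\tau ,
\]
and Gronwall's inequality gives $y(1)\le y(0)e^{Cr}$. Thus $\|c^{(k)}\|_{L^p(\ud\theta)}$ is bounded on $B$, which completes the induction and bounds $\|c\|_{H^n}$.

Inserting these bounds into \eqref{eq:linear} gives $\|h^{(k)}\|_{L^2(\ud\theta)}\le C\|h\|_{G_c}$ for $1\le k\le n$. For $k=0$ the same inequality follows from \eqref{eq:A}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:complete}: metric and geodesic completeness}
Each $G_c$ is a bounded form, and by Proposition~\ref{prop:ball} it dominates the $H^n$ norm. Hence $G$ is strong.

Let $(c_j)$ be a $\dist^G$-Cauchy sequence. After dropping finitely many terms, it lies in a ball $B(c_0,1)$. The distance between two of its terms is then an infimum over paths of length less than $2$, and these paths stay in $B(c_0,3)$. Integrating the last inequality of Proposition~\ref{prop:ball} along them, we get
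\[
\|c_i-c_j\|_{H^n}\le C\dist^G(c_i,c_j).
\]
So $c_j$ converges in $H^n$, and hence in $C^1$, to some $c$. Since $\N$ is closed and $|c_j'|\ge C^{-1}$, the limit lies in $\I^n$. By (F1), $\dist^G(c_j,c)\to0$. Geodesic completeness follows from (F2). \qed

\subsection{Proof of Theorem~\ref{thm:examples}}
In each case we first show that
\begin{equation}\label{eq:loglength}
|D_{c,h}\ell_c|\le C\ell_c\|h\|_{G_c}\qquad\text{on all of }\I^n .
\end{equation}
In case (a), \eqref{eq:var} gives
\[
|D_{c,h}\ell_c|\le\ell_c^{1/2}\|\Ds h\|_{L^2(\ud s)}\le\alpha^{-1/2}\ell_c\|h\|_{G_c}.
\]
In case (b), \eqref{eq:var} gives $|D_{c,h}\ell_c|\le\ell_c\|\Ds h\|_{L^\infty}$, and by Lemma~\ref{lem:sob},
\[
\|\Ds h\|_{L^\infty}\le C\left(\ell_c^{-3/2}\|h\|_{L^2(\ud s)}+\ell_c^{k-3/2}\|\Ds^kh\|_{L^2(\ud s)}\right)\le C\|h\|_{G_c}.
\]
In case (c), \eqref{eq:loglength} follows from Lemma~\ref{lem:closed}.

By \eqref{eq:loglength}, $\log\ell_c$ is Lipschitz for $\dist^G$. On a metric ball, $\ell_c$ therefore stays in a compact subinterval of $(0,\infty)$, on which $a_0$ and $a_n$ have positive minima. Hence
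\[
\|h\|_{L^2(\ud s)}+\|\Ds^nh\|_{L^2(\ud s)}\le C\|h\|_{G_c}
\]
on the ball, and Lemma~\ref{lem:sob} with $k=n$ yields \eqref{eq:A}. \qed

\subsection{Proof of Theorem~\ref{thm:minimize}: existence of minimizing geodesics}
Let $c_0$ and $c_1$ lie in one component, so that their distance is finite. By (F3) there are piecewise $C^1$ paths $c^j$ from $c_0$ to $c_1$ with $E(c^j)\to\dist^G(c_0,c_1)^2$. Their lengths are bounded, so they all lie in one metric ball. Put $Q=[0,1]\times D$.

\smallskip\noindent\textbf{Step I: A limit path.}
By Proposition~\ref{prop:ball}, $(c^j)$ is bounded in the Hilbert space $H^1([0,1],H^n)$. Pass to a subsequence with a weak limit $c$. The maps $c^j:[0,1]\to H^n$ are uniformly bounded and uniformly $\frac12$-H\"older, and $H^n$ embeds compactly in $C^1$. By the Arzel\`a--Ascoli theorem we may assume that
\begin{equation}\label{eq:unif}
(c^j,\pl_\theta c^j)\to(c,\pl_\theta c)\qquad\text{uniformly on }Q.
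\end{equation}
Hence $c$ takes values in $\N$, satisfies $|\pl_\theta c|\ge C^{-1}$, and is an $H^1$ path in $\I^n$ from $c_0$ to $c_1$.

\smallskip\noindent\textbf{Step II: Covariant derivatives converge weakly.}
For $0\le k\le n$ let $u_k^j=\Ds^k\dot c^j$, computed along $c^j$. By \eqref{eq:A} and the lower bound on the speed, these fields are bounded in $L^2(Q,\RR^m)$. Along a further subsequence they have weak limits $u_k$, and $u_0=\dot c$. By \eqref{eq:key},
\[
\pl_\theta u_k^j=|\pl_\theta c^j|\,u_{k+1}^j+dP_{c^j}(\pl_\theta c^j)\,u_k^j\qquad(k<n).
\]
The coefficients converge uniformly by \eqref{eq:unif}. Therefore, in the sense of distributions,
\[
\pl_\theta u_k=|\pl_\theta c|\,u_{k+1}+dP_{c}(\pl_\theta c)\,u_k\qquad(k<n).
\]
These equations determine $u_{k+1}$ from $u_k$. By \eqref{eq:key} they are also satisfied by the fields $\Ds^k\dot c$, computed along $c$. Thus $u_k=\Ds^k\dot c$ for all $k\le n$.

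\smallskip\noindent\textbf{Step III: The limit minimizes.}
By \eqref{eq:unif}, the weights $w_k^j=(a_k(\ell_{c^j})|\pl_\theta c^j|)^{1/2}$ converge uniformly to $w_k=(a_k(\ell_c)|\pl_\theta c|)^{1/2}$. So $w_k^ju_k^j\rightharpoonup w_ku_k$ in $L^2(Q,\RR^m)$, and weak lower semicontinuity of the norm gives
\[
E(c)=\sum_{k=0}^n\|w_ku_k\|_{L^2(Q)}^2\le\liminf_{j\to\infty}E(c^j)=\dist^G(c_0,c_1)^2 .
\]
By (F3), $c$ is a minimizing geodesic. \qed

\section{Incompleteness without a bound on the injectivity radius}\label{sec:cusp}

For constant coefficients, it is not enough that $\N$ be complete with bounded curvature.

\begin{expl}
Let $\N=\RR\times S^1$ carry the complete hyperbolic metric $\mathrm{d}x^2+e^{-2x}\mathrm{d}\phi^2$, and let $G$ have constant coefficients $C_k$. Along the path of closed curves $c(t,\theta)=(t,\theta)$, $t\ge0$, we have $\Ds\dot c=-v$ and $\Ds v=\dot c$. Hence $|\Ds^k\dot c|=1$ for every $k$, and
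\[
\ell_{c(t)}=2\pi e^{-t},\qquad\|\dot c\|_{G_c}^2=2\pi e^{-t}\sum_{k=0}^nC_k .
\]
The path has finite length, so $(c(j))_{j\in\mathbb N}$ is a Cauchy sequence. Inequality \eqref{eq:sqrt}, whose proof does not use \eqref{eq:bg}, shows that $\ell_c^{1/2}$ is Lipschitz for $\dist^G$. A limit of the sequence would therefore have length zero, which is impossible for an immersion.
\end{expl}

\end{document}
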